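# The minimal transmission rate for the event-triggered control of nonlinear systems

Claude

*Autonomous unpublished manuscript*

*Abstract*— We determine how often the held input of an unstable nonlinear plant must be updated to keep the plant near an equilibrium under disturbances of size $\varepsilon$. For a single input, the least worst-case rate is asymptotically $c/\ln(1/\varepsilon)$, where $c$ depends on the real parts $\lambda_1\ge\lambda_2\ge\dots$ of the unstable eigenvalues of the linearization. Time-triggered control has $c=\lambda_1+\lambda_2+\lambda_3+\cdots$. Event-triggered control achieves $c=\lambda_1+\lambda_3+\lambda_5+\cdots$, together with local input-to-state stability. No causal controller does better when the unstable eigenvalues are real and simple, or all non-real, or at most four in number. Event-triggering therefore beats every fixed schedule as soon as there are two unstable eigenvalues, and it asymptotically saves at most half of the transmissions. We also treat self-triggered control and plants with several inputs.

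## I. INTRODUCTION

A digital controller acts on its plant through messages, and the actuator holds the last value it has received. Event-triggered control lets the state decide when these messages are sent, with the aim of sending fewer of them. For nonlinear plants, a basic rule was given in [19]. The Lyapunov framework of [17], [18] covers a large family of such rules, see also [8]. The problem posed in [17] is to minimize the use of resources while preserving stability. These works certify stability and a dwell time, but they do not find the minimum, nor show that it is below what a fixed schedule can achieve.

Partial answers are known for linear systems. Event-triggering improves average quadratic costs under random noise [3], [15]. The traffic of a given rule can be computed [9], and the next interval can be maximized under a given Lyapunov constraint [6]. Triggering instants carry information, which saves bits when the receiver runs a model of the plant [12], [13]. For worst-case disturbances, the closest result is negative. It is shown in [2], for discrete-time plants whose input may vary between messages, that event-triggering cannot improve both the $\ell_2$ gain and the rate of optimal periodic control.

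In this paper, we minimize the worst-case rate over all causal controllers for a nonlinear plant with a zero-order hold, in the limit of small disturbances. We obtain three different formulas for time-triggered, self-triggered and event-triggered control. The gain comes from using each transmission instant as an additional control input. Switching instants have long been used as control variables, see e.g. [16]. What is new here is their exact worth in transmissions, with lower bounds valid for every triggering rule.

Section II fixes the notation and Section III states the problem. The results are in Section IV, their consequences in Section V and an example in Section VI. All theorems are proved in the Appendix.

## II. NOTATION AND DEFINITIONS

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the essential supremum and $e_1,e_2,\dots$ for the standard basis. An eigenvalue is *unstable* if its real part is positive. The letter $C$ denotes positive constants that may change from line to line. They never depend on the controller, on the disturbance, or on the parameters $\varepsilon$ and $T$ below.

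Throughout, $\tau>0$ is a fixed dwell time. It is arbitrary, and our formulas do not depend on it.

**Definition 1.** *A **controller** assigns to each disturbance $w$ a finite or infinite sequence of transmissions $(t_j,u_j)$, with $t_0=0$ and $t_{j+1}-t_j\ge\tau$. The assignment is Borel and causal: disturbances that agree almost everywhere on $[0,t]$ produce the same transmissions in $[0,t]$. Every controller is called **event-triggered** (et). It is*

- ***self-triggered** (st) if $t_{j+1}$ is determined by $w$ on $[0,t_j]$;*
- ***clocked** (ck) if all $t_j$ lie in a fixed set whose points are at least $\tau$ apart;*
- ***time-triggered** (tt) if the $t_j$ do not depend on $w$.*

Self-triggered control is studied in [1]. Clocked controllers include the time-triggered ones and the periodic event-triggered ones of [10].

## III. PROBLEM STATEMENT

### A. System model

Consider the plant
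$$\dot x=f(x,u)+w,\qquad u(t)=u_j\ \text{ for } t\in[t_j,t_{j+1}),\tag{1}$$
where $x\in\mathbb R^n$ and $u\in\mathbb R^m$. Since $w=\dot x-f(x,u)$, causality means that the controller may use the whole past of $x$. Thus Definition 1 covers all static and dynamic triggering rules that use a zero-order hold and have dwell time $\tau$.

**Assumption 1.** *The map $f$ is $C^2$ and $f(0,0)=0$. Its linearization $(A,B)$ at the origin is stabilizable, and $A$ has $d\ge1$ unstable eigenvalues, counted with multiplicity.*

Assumption 1 holds throughout. Only a neighbourhood of the origin matters, so we may take the first and second derivatives of $f$ to be bounded. Let $\lambda_1\ge\dots\ge\lambda_d$ be the real parts of the unstable eigenvalues. Put $\lambda_i=0$ for $i>d$, and $h=\lambda_1+\dots+\lambda_d$.

Let $\#(t)$ be the number of transmissions in $[0,t]$, and call $\limsup_{t\to\infty}\#(t)/t$ the *rate* of a solution.

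**Definition 2.** *A controller is **$(\varepsilon,\delta)$-admissible** if $x(0)=0$ and $\|w\|_\infty\le\varepsilon$ imply $|(x(t),u(t))|\le\delta$ for all $t$. For a class $\bullet$, let $r_\bullet(\varepsilon,\delta)$ be the infimum, over the admissible controllers of that class, of the supremum of the rate over these disturbances. Set*
$$\underline{\mathcal R}_\bullet=\lim_{\delta\to0}\liminf_{\varepsilon\to0}\,r_\bullet(\varepsilon,\delta)\ln\frac1\varepsilon ,$$
*and define $\overline{\mathcal R}_\bullet$ likewise with $\limsup$. We write $\mathcal R_\bullet$ when the two agree.*

The limits in $\delta$ exist by monotonicity. Our problem is to compute $\mathcal R_\bullet$.

### B. Main idea

The following heuristic explains the formulas. Let $z=(x,u)$ and
$$F=\begin{pmatrix}A&B\\0&0\end{pmatrix},\qquad G=\begin{pmatrix}0\\I\end{pmatrix}.$$
The linearized system flows by $\dot z=Fz$ and jumps by $z^+=z+Ga$. Delaying a jump by $\sigma$ adds $-\sigma FGa$ to its effect, to first order. If the jumps are deliberately kept away from zero, each transmission acts in $m+1$ directions instead of $m$.

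Take $m=1$ and transmissions about $T$ apart. A disturbance grows by $e^{\lambda_1T}$ until the first transmission. This transmission cancels the two fastest modes, but excites the others to the size already reached. These grow by $e^{\lambda_3T}$ until the next transmission, and so on. We thus need $\varepsilon e^{(\lambda_1+\lambda_3+\cdots)T}$ to be small.

In general, let $p_k$ be the number of free parameters in the $k$-th transmission after a disturbance:

- tt: $p_k=m$ for all $k$;
- st: $p_1=m$, and $p_k=m+1$ for $k\ge2$;
- et: $p_k=m+1$ for all $k$.

We define
$$\iota(k)=1+p_1+\dots+p_{k-1},\qquad K=\max\{k:\iota(k)\le d\},\qquad c_\bullet=\sum_{k=1}^K\lambda_{\iota(k)}.\tag{2}$$

## IV. THE MINIMAL TRANSMISSION RATE

**Theorem 1.** *Consider system (1) with $m=1$.*

(i) $\mathcal R_{\rm tt}=\mathcal R_{\rm ck}=\lambda_1+\lambda_2+\lambda_3+\cdots=h$.

(ii) $h/2\le\underline{\mathcal R}_{\rm et}\le\overline{\mathcal R}_{\rm et}\le\lambda_1+\lambda_3+\lambda_5+\cdots$.

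(iii) *If the unstable eigenvalues are real and simple, or if none of them is real, or if $d\le4$, then*
$$\mathcal R_{\rm et}=\lambda_1+\lambda_3+\lambda_5+\cdots.$$

(iv) *If the unstable eigenvalues are real and simple, then*
$$\mathcal R_{\rm st}=\lambda_1+\lambda_2+\lambda_4+\lambda_6+\cdots.$$

For periodically sampled linear plants, item (i) agrees with the known role of the product of the unstable eigenvalues in robustness margins, see e.g. [7]. Theorem 1 follows from the next two results. The first gives the lower bounds.

**Theorem 2.** *Consider system (1).*

(i) *For every $m$, $\underline{\mathcal R}_{\rm et}\ge h/(m+1)$ and $\underline{\mathcal R}_{\rm ck}\ge h/m$.*

(ii) *If $m=1$ and the unstable eigenvalues are real and simple, then $\underline{\mathcal R}_{\rm et}\ge c_{\rm et}$ and $\underline{\mathcal R}_{\rm st}\ge c_{\rm st}$.*

(iii) *If $m=1$ and $d\ge3$, then $\underline{\mathcal R}_{\rm et}\ge\lambda_1+\lambda_3$.*

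Item (i) is proved by a reduction to the volume argument behind data-rate theorems [5], [14]. Items (ii) and (iii) go beyond entropy. They use the fact that the difference of two held inputs has few jumps.

The second result provides the controllers.

**Theorem 3.** *Suppose that $m=1$, or that the unstable eigenvalues are simple and $B$ lies outside a certain proper algebraic set determined by $A$. There is $C$ such that the following holds.*

(i) *For $\bullet\in\{\rm tt,st,et\}$, every $\delta>0$ and all small $\varepsilon$,*
$$r_\bullet(\varepsilon,\delta)\le\frac{c_\bullet}{\ln(1/\varepsilon)-C\ln\ln(1/\varepsilon)}.$$

(ii) *Let $T$ be large and $\gamma=T^Ce^{c_{\rm et}T}$. There are $\alpha>0$ and one event-triggered controller such that, whenever $|x(0)|+\gamma\|w\|_\infty\le T^{-C}$, the rate is at most $1/T$ and*
$$|(x(t),u(t))|\le Ce^{-\alpha t}|x(0)|+\gamma\|w\|_\infty\qquad\forall t\ge0.\tag{3}$$

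The controller in (ii) does not know the size of the disturbance. It uses a decaying auxiliary variable, as in [17], to set its scale in the manner of the zooming quantizers of [4].

**Remark 1.** *For single-input plants outside item (iii) of Theorem 1, we do not determine $\mathcal R_{\rm et}$. The two bounds in item (ii) differ by at most $\lambda_1/2$. The results are asymptotic, and they count updates of the held input, while the state may be monitored in between.*

## V. APPLICATIONS

### A. Comparison with periodic sampling

**Corollary 1.** *Let $m=1$. Then $\overline{\mathcal R}_{\rm et}<\mathcal R_{\rm tt}$ if and only if $d\ge2$. Moreover $\underline{\mathcal R}_{\rm et}\ge\mathcal R_{\rm tt}/2$, with equality if no unstable eigenvalue is real.*

This is immediate from Theorem 1. At equal rates, the advantage is exponential. Fix $\beta>0$ and a small $\delta$. At rate $1/T$ with $T$ large, an event-triggered controller tolerates disturbances of size $e^{-(c_{\rm et}+\beta)T}$, whereas no clocked controller tolerates $e^{-(h-\beta)T}$.

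Item (i) of Theorem 1 also shows that the advantage disappears, to leading order, if the transmissions are confined to a fixed clock. There is thus no conflict with the discrete-time result of [2].

### B. Plants with several inputs

Each $\lambda_{kp+1}$ with $k\ge1$ is at most the mean of its $p$ predecessors. Theorems 2 and 3 therefore give the following.

**Corollary 2.** *Under the conditions of Theorem 3,*
$$\frac hm\le\underline{\mathcal R}_{\rm tt}\le\overline{\mathcal R}_{\rm tt}\le\frac hm+\lambda_1,\qquad \frac h{m+1}\le\underline{\mathcal R}_{\rm et}\le\overline{\mathcal R}_{\rm et}\le\frac h{m+1}+\lambda_1 .$$

Up to the contribution of one eigenvalue, event-triggering is worth one additional actuator.

## VI. ILLUSTRATIVE EXAMPLE

Consider
$$\dot x_1=2(x_1+u)+w_1,\qquad \dot x_2=x_2+u+w_2 .$$
Here $\mathcal R_{\rm tt}=\mathcal R_{\rm st}=3$ and $\mathcal R_{\rm et}=2$. A static rule attains the last value. Fix $\eta>0$, let $\varepsilon/\eta$ be small and put $\mu=\sqrt{\eta\varepsilon}$. Let $s(u)=1$ for $u\ge0$ and $s(u)=-1$ otherwise. Start from $x=(\varepsilon,\mu)$, $u=0$, and send $u^+=s(u)\varepsilon-x_1$ as soon as the state reaches
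$$D=\{x_2-x_1=s(u)(\mu-\varepsilon),\ |x_1+u|\ge2\mu\}.$$

Each transmission resets $y=(x_1+u,x_2+u)$ to $\pm(\varepsilon,\mu)$. Take the plus sign. A time $t$ later, $y_1=a_1\varepsilon e^{2t}$ and $y_2=a_2\mu e^t$ with $a_1,a_2\in[\frac12,\frac32]$. When $e^t=\mu/(6\varepsilon)$ we have $y_2-y_1\ge\eta/24>\mu$, and $y_1\ge\eta/72\ge2\mu$ from then on. Since $y_2-y_1$ tends to $-\infty$ under the flow, $D$ is reached.

On $D$ we have $y_2/y_1\in[\frac12,\frac32]$, so $\frac29\le e^t\varepsilon/\mu\le6$. Every inter-event time is thus $\frac12\ln(\eta/\varepsilon)+O(1)$, and $y=O(\eta)$. The jump $u_{j+1}-u_j$ is $O(\eta)$ and has sign $-s(u_{j-1})$, so $u$ and $x$ are $O(\eta)$ too. The rate is asymptotically $2/\ln(1/\varepsilon)$ for every disturbance with $\|w\|_\infty\le\varepsilon$.

## VII. APPENDIX

**Proof of Theorem 1.** Items (i), (ii) and (iv) follow from Theorems 2 and 3, and so does (iii) for real simple eigenvalues and for $d\in\{3,4\}$. In the other cases of (iii) we have $\lambda_{2k-1}=\lambda_{2k}$ for all $k$, so the bounds in (ii) coincide. $\square$

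### A. Lower bounds

We need a standard cone estimate.

**Lemma 1.** *Suppose no eigenvalue of $M$ has real part $\theta$, and let $P$ be the spectral projection for the real parts above $\theta$. There is $C$ such that, for every $\omega>0$, some $\kappa>0$ has the following property. If $|\dot\xi-M\xi|\le\kappa|\xi|$ and $|(I-P)\xi(0)|\le\omega|P\xi(0)|$, then for $t\ge0$*
$$|(I-P)\xi(t)|\le C\omega|P\xi(t)|,\qquad |P\xi(t)|\ge C^{-1}e^{\theta t}|P\xi(0)|.$$

**Proof.** Choose an inner product making the ranges of $P$ and $I-P$ orthogonal, with $\langle\xi,M\xi\rangle-\theta|\xi|^2$ positive definite on the first and negative definite on the second. For small $\kappa$, the function $|(I-P)\xi|^2-\omega^2|P\xi|^2$ strictly decreases at its zeros with $\xi\ne0$. Where it is nonpositive, $\frac d{dt}|P\xi|\ge\theta|P\xi|$. Returning to the Euclidean norm gives $C$. $\square$

The next lemma says that each jump of the input can cancel only one real mode. It is a robust form of the classical Chebyshev property of real exponentials [11]. Let $P_1$ be the spectral projection of $A$ for the eigenvalues with real part $\lambda_1$.

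**Lemma 2.** *Let $m=1$, let the unstable eigenvalues be real and simple, and fix $\theta_i\in(\lambda_{i+1},\lambda_i)$ for $i\le d$. There are $C,\kappa>0$ with the following property. Let $p\le d-1$ and $s_0\le s_1\le\dots\le s_{p+1}$, with $s_{i+2}-s_i\ge\tau$ for $1\le i\le p-2$. Let $v$ be constant on each $(s_i,s_{i+1})$ and zero on $(s_0,s_1)$. Let $\rho>0$ be continuous, with $\dot\rho=\theta_{i+1}\rho$ on $(s_i,s_{i+1})$. If*
$$|\dot\xi-A\xi-Bv|\le\kappa(|\xi|+|v|)\tag{4}$$
*on $[s_0,s_{p+1}]$, then*
$$\max\frac{|\xi|}{\rho}\le C\left(\frac{|(I-P_1)\xi(s_0)|}{\rho(s_0)}+\frac{\max|\xi|}{\rho(s_{p+1})}\right).\tag{5}$$

**Proof.** Otherwise there is a sequence of counterexamples with $\kappa\to0$ and $C\to\infty$. We omit its index. Translate time and rescale so that $|\xi|\le\rho$ and $|\xi(0)|=\rho(0)=1$. Then $|(I-P_1)\xi(s_0)|=o(\rho(s_0))$ and $s_{p+1}\to\infty$.

Along a subsequence, $p$ is fixed and there are $0\le a\le b\le p$ such that $s_i\to-\infty$ for $1\le i\le a$, $s_i\to\bar s_i\in\mathbb R$ for $a<i\le b$, and $s_i\to\bar s_i=\infty$ for $i>b$. As $\ln\rho$ is concave,
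$$\rho(t)\le Ce^{\theta_{a+1}t}\ \ (t\le0),\qquad \rho(t)\le Ce^{\theta_{b+1}t}\ \ (t\ge0).\tag{6}$$
Integrating (4) over intervals on which $v$ is constant, and using $B\ne0$, we get
$$\int_J|v|\le C\max_J\rho\quad\text{for every interval $J$ of length at most 1.}\tag{7}$$

By (6) and (7), the value of $v$ on $(s_a,s_{a+1})$ tends to zero. For $a<i\le b$, we may assume that the measure $v\,dt$ on $(s_i,s_{i+1})$ converges. Its limit is $\gamma_i\,dt$ on $(\bar s_i,\bar s_{i+1})$ if $\bar s_i<\bar s_{i+1}$, and a mass $\gamma_i$ at $\bar s_i$ otherwise. Let $\mu$ be the sum of these limits.

Let $a+2\le l\le b+1$, so that $\theta_{b+1}<\lambda_l<\theta_{a+1}$. By (6), $e^{-\lambda_lt}\rho(t)$ decays exponentially in $|t|$, uniformly along the sequence. By stabilizability, $\lambda_l$ has a left eigenvector $y$ with $yB=1$, and $yP_1=0$. Integrate the derivative of $e^{-\lambda_lt}y\xi$ over $[s_0,s_{p+1}]$. Both boundary terms and the error from (4) tend to zero. Hence $\int e^{-\lambda_lt}d\mu=0$.

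Let $\phi$ be a linear combination of these $b-a$ exponentials. Then $0=\int\phi'\,d\mu=\sum_i\gamma_i\mathcal L_i\phi$. Here $\mathcal L_i\phi=\phi(\bar s_{i+1})-\phi(\bar s_i)$ if the two points differ, with $\phi(\infty)=0$, and $\mathcal L_i\phi=\phi'(\bar s_i)$ otherwise. No three of the points coincide. So if all $\mathcal L_i\phi$ vanish, then $\phi$ has $b-a$ real zeros counted with multiplicity, and $\phi=0$ by Rolle's theorem. The $b-a$ functionals $\mathcal L_i$ are therefore independent, and all $\gamma_i$ are zero. Thus $v\to0$ in $L^1_{\rm loc}$.

Finally, let $P$ be the spectral projection for $\lambda_1,\dots,\lambda_{a+1}$ and let $g=\dot\xi-A\xi$. Then
$$P\xi(0)=e^{-As_{p+1}}P\xi(s_{p+1})-\int_0^{s_{p+1}}e^{-At}Pg\,dt,$$
$$(I-P)\xi(0)=e^{-As_0}(I-P)\xi(s_0)+\int_{s_0}^0e^{-At}(I-P)g\,dt.$$
The number $\theta_{a+1}$ strictly separates the two parts of the spectrum. So the boundary terms tend to zero, and (6) and (7) give the integrals uniformly small tails. Since $g\to0$ in $L^1_{\rm loc}$, we get $\xi(0)\to0$, a contradiction. $\square$

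**Proof of Theorem 2, item (i).** Fix $\beta\in(0,h/2)$, a small $\delta$ and an admissible controller. Let $q=\varepsilon/C_0$, with $C_0$ a large constant. Define $\tilde u$ from $u$ by rounding each value towards zero to $q\mathbb Z^m$ and postponing each $t_j$ to the first point of $q\mathbb Z$ not before it. For a clocked controller we keep the $t_j$. The dwell time gives $\int_t^{t+1}|u-\tilde u|\le Cq$.

Let $P$ be the unstable spectral projection of $A$. For $y$ in its range with $|y|\le q$, set
$$\dot{\tilde x}=f(\tilde x,\tilde u),\qquad \tilde x(0)=y,\qquad w=f(\tilde x,u)-f(x,u)+\tilde x-x .$$
Then $e=x-\tilde x$ satisfies $\dot e=-e+f(\tilde x,u)-f(\tilde x,\tilde u)$. Hence $|e|\le Cq$ and $|w|\le Cq\le\varepsilon$. This $w$ is well defined by induction: after $t_j$, compute it as if no further transmission occurred, and follow it until the controller transmits. Admissibility gives $|\tilde x|\le2\delta$ for small $\varepsilon$.

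Fix one input $\tilde u$ on $[0,t]$, and let $Z$ be the set of $y$ for which it keeps $|\tilde x|\le2\delta$ on $[0,t]$. Differences of such solutions, and their derivatives in $y$, satisfy $|\dot\xi-A\xi|\le C\delta|\xi|$. By Lemma 1, $y\mapsto P\tilde x(t)$ is injective on $Z$, and its Jacobian matrix $X$ obeys $\dot X=(A|_{\operatorname{ran}P}+O(\delta))X$. Thus $\det X\ge e^{(h-\beta)t}$, and $Z$ has volume at most $Ce^{-(h-\beta)t}$.

Let $p=m+1$, or $p=m$ in the clocked case, and put $r=(h-2\beta)/(p\ln(1/\varepsilon))$. For large $t$, the number of inputs $\tilde u$ on $[0,t]$ arising from at most $rt$ transmissions is at most
$$\left(\frac{6}{rq}\right)^{rt}\left(\frac3q\right)^{mrt},$$
with $\tau$ replacing $q$ in the first factor in the clocked case. For small $\varepsilon$ this is at most $e^{(h-3\beta/2)t}$. So the $y$ with $\#(t)\le rt$ lie in a set of volume at most $Ce^{-\beta t/2}$. By the Borel–Cantelli lemma, some $y$ has $\#(t)>rt$ for all large integers $t$. Its rate is at least $r$, and $\beta$ is arbitrary. $\square$

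**Proof of Theorem 2, items (ii) and (iii).** Fix a small $\delta$ and an admissible controller.

*Step 1: a random disturbance.* Let $V=\operatorname{ran}P_1$ and $\ell=\tau/2$. Put $w=\varepsilon Y_i$ on $[i\ell,(i+1)\ell)$, where the $Y_i$ are independent and uniform in the unit ball of $V$. In item (iii) we redefine $K=2$. For positive weights $\vartheta_k$ chosen below, let
$$\Sigma_j=\sum_{k=1}^K\vartheta_k(t_{j+k}-t_{j+k-1}),$$
with $\Sigma_j=\infty$ if one of these transmissions is missing. Assuming $t_j<\infty$ almost surely, we shall prove, for all large $\Lambda$ and uniformly in $j$, that
$$\mathbb P(\Sigma_j>\Lambda)\le C\Lambda^Ke^{-\Lambda}/\varepsilon.\tag{8}$$
By induction all $t_j$ are then finite, and $\mathbb E\Sigma_j\le(1+o(1))\ln(1/\varepsilon)$. Since $\sum_{j<N}\Sigma_j\ge(t_N-t_K)\sum_k\vartheta_k$, Fatou's lemma yields a realization with
$$\liminf_{N\to\infty}\frac{t_N}N\le\frac{(1+o(1))\ln(1/\varepsilon)}{\sum_k\vartheta_k}.$$
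Hence $\underline{\mathcal R}_\bullet\ge\sum_k\vartheta_k$.

To prove (8), note that the event $\lceil t_j/\ell\rceil=i$ depends only on $Y_0,\dots,Y_{i-1}$. Condition on it and on all variables except $Y=Y_i$. Let $s=(i+1)\ell$, so that $t_j<s<t_{j+1}$.

Let $\psi(t_j)=0$ and $\dot\psi=\vartheta_k$ on $(t_{j+k-1},t_{j+k})$. If $\Sigma_j>\Lambda$, define $t^*\in(s,t_{j+K})$ by $\psi(t^*)=\Lambda$. Fix a small $\ell'\in(0,\tau)$. The *pattern* of $Y$ is the list of the integers $\lfloor(t_{j+k}-s)/\ell'\rfloor$ over those $k\ge1$ with $t_{j+k}\le t^*$. There are at most $C\Lambda^K$ patterns. It suffices to bound the probability of each by $Ce^{-\Lambda}/\varepsilon$.

Take $Y,Y'$ with the same pattern, and use primes for the second solution. Put $\xi=x-x'$, $v=u-u'$ and $t^\circ=\min(t^*,t^{*\prime})$. Then (4) holds after time $s$ with $\kappa=C\delta$, and
$$\xi(s)=\varepsilon\int_0^\ell e^{At}dt\,(Y-Y')+O(\delta\varepsilon|Y-Y'|).\tag{9}$$
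The integral is invertible on $V$.

*Step 2: item (ii).* Take $\vartheta_k=\theta_{\iota(k)}$, with $\theta_i$ as in Lemma 2. List the transmission instants of both solutions in $[s,t^\circ]$ as $s_1\le\dots\le s_p$. For a self-triggered controller $t_{j+1}=t'_{j+1}$, and we list this instant once. Each solution contributes at most $K-1$ instants, so $p\le\iota(K)-1\le d-1$. Any three listed instants include two from the same solution, so $s_{i+2}-s_i\ge\tau$.

When both solutions have made $k-1$ transmissions after $t_j$, exactly $\iota(k)-1$ listed instants have passed. So $\dot\rho/\rho=\dot\psi$ outside at most $K$ intervals of length $\ell'$, and $\rho(t^\circ)/\rho(s)\ge e^\Lambda/C$. Apply (5) on $[s,t^\circ]$. For small $\delta$, (9) lets us absorb the first term on the right into the left side. This gives $\varepsilon|Y-Y'|\le Ce^{-\Lambda}$, which proves (8). Now let $\theta_i\uparrow\lambda_i$.

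*Step 3: item (iii).* Take $\vartheta_1=\lambda_1-2n\beta$ and $\vartheta_2=\lambda_3-\beta$, with $\beta>0$ small. Until either solution transmits again, (9), Lemma 1 and Gronwall's inequality give
$$C^{-1}e^{(\lambda_1-\beta)(t-s)}\le\frac{|P_1\xi(t)|}{\varepsilon|Y-Y'|}\le Ce^{(\lambda_1+\beta)(t-s)},\qquad |(I-P_1)\xi|\le\omega|P_1\xi|,\tag{10}$$
where $\omega$ is as small as we wish for small $\delta$. For the empty pattern, (10) at $t^\circ$ gives $\varepsilon|Y-Y'|\le Ce^{-\Lambda}$, as required. Any other pattern fixes an interval $[s',s'+\ell')$ containing $t_{j+1}$. Write $T_1=s'-s$.

Let $P_3$ be the spectral projection of $A$ for the real parts at least $\lambda_3$. Its range has dimension at least three, and $P_3B$ is a cyclic vector for $A$ on it. So the plane spanned by $P_3B$ and $AP_3B$ contains no nonzero invariant subspace. Since $AV=V$, there is $y\in V$ such that $Ay$, $AP_3B$ and $P_3B$ are independent.

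Suppose $P_1\xi(s')=\sigma y$ for a scalar $\sigma$. On $[s',s'+\ell']$, $v$ takes successive values $0,v_1,v_2$. Let $a$ be its integral there, so that $\int|v|\le|a|+2\ell'|v_2|$. Put $S=|\sigma|+|a|+|v_2|$. At time $s'+\ell'$ we have $|(\xi,v)|\le CS$ and
$$P_3(A\xi+Bv)=\sigma Ay+aAP_3B+v_2P_3B+O((\omega+\ell'+\delta)S).$$
This has norm at least $S/C$ when $\omega,\ell',\delta$ are small.

The map $(\xi,v)\mapsto P_3(A\xi+Bv)$ intertwines $F$ and $A$ and is onto $\operatorname{ran}P_3$. It therefore has the same kernel as the spectral projection of $F$ for the real parts at least $\lambda_3$. As $v$ is constant from $s'+\ell'$ to $t^\circ$, Lemma 1 applied to $F$ gives $|\sigma|e^{\vartheta_2(t^\circ-s')}\le C$. This bound is trivial if $t^\circ<s'+\ell'$. Hence $|\sigma|\le Ce^{\vartheta_1T_1-\Lambda}$.

Let $n_1=\dim V$, and consider the set of values $P_1x(s')$ for the given pattern. We have just bounded its sections along $y$, and (10) bounds its diameter. Its volume is thus at most
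$$C\big(\varepsilon e^{(\lambda_1+\beta)T_1}\big)^{n_1-1}e^{\vartheta_1T_1-\Lambda}.$$
By (10), the map $P_1x(s')\mapsto Y$ has Lipschitz constant $C\varepsilon^{-1}e^{-(\lambda_1-\beta)T_1}$. The probability of the pattern is therefore at most
$$C\varepsilon^{-1}e^{(\vartheta_1-\lambda_1+(2n_1-1)\beta)T_1-\Lambda}\le Ce^{-\Lambda}/\varepsilon .$$
This proves (8). Now let $\beta\to0$. $\square$

### B. Construction of the controllers

Fix a class $\bullet\in\{\rm tt,st,et\}$ and write $c=c_\bullet$. By the Hautus test, $(F,G)$ is stabilizable. Let $P$ now be the unstable spectral projection of $F$, which has rank $d$.

For $l\le d$, define $k(l)$ by $\iota(k(l))\le l<\iota(k(l)+1)$. Let $G_k$ consist of the first $p_k$ columns of $[G,\ FGe_1]$ for $k<K$, and of the first $d+1-\iota(K)$ columns for $k=K$. In a fixed basis of $\operatorname{ran}P$, put
$$\mathcal D(T)=\det\big[e^{-FT}PG_1,\ e^{-2FT}PG_2,\ \dots,\ e^{-KFT}PG_K\big].$$

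**Lemma 3.** *Under the conditions of Theorem 3, every interval $[T_0,T_0+1]$ contains a $T$ with*
$$|\mathcal D(T)|\ge C^{-1}\exp\Big(-T\sum_lk(l)\lambda_l\Big).\tag{11}$$

**Proof.** List the unstable eigenvalues $\nu_1,\dots,\nu_d$ in decreasing lexicographic order, real part first. Let $\nu^*=\sum_lk(l)\nu_l$, and let $\pi(T)$ be the polynomial coefficient of $e^{-\nu^*T}$ in $\mathcal D$. It suffices to show $\pi\ne0$. Indeed, the functions $t\mapsto\mathcal D(T_0+t)$ lie in one finite-dimensional space. There, the coefficient of $t^{\deg\pi}e^{-\nu^*t}$ is bounded by a constant times the supremum on $[0,1]$. This coefficient is a fixed nonzero multiple of $e^{-\nu^*T_0}$.

Group the rows by eigenvalue and use Laplace's expansion. Each term distributes the columns among the eigenvalues. It carries the factor $\exp(-T\sum k\nu)$, where the sum runs over the columns, $k$ is the block of a column and $\nu$ its eigenvalue. Exchanging two eigenvalues that are out of order strictly decreases this sum lexicographically. So $\pi$ collects exactly the terms in which block $k$ receives the $\nu_l$ with $k(l)=k$.

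Suppose the eigenvalues are simple. Then $\pi$ is the product over $k$ of the minors of $PG_k$ on the rows with $k(l)=k$. Row $l$ of $P[G,\ FGe_1]$ is proportional to $(b_l,\nu_lb_le_1)$, where $b_l=y_lB$ and $y_l$ is a left eigenvector of $A$. Each minor is a nonzero polynomial in the $b_l$. This is clear for at most $m$ columns. For $m+1$ columns, take the $b_l$ to be the transposes of $e_1,e_1,e_2,\dots,e_m$. As the $y_l$ are independent, $\pi$ is a nonzero polynomial in $B$. Its zero set is the exceptional set of Theorem 3.

Suppose instead that $m=1$. By controllability on $\operatorname{ran}P$, we can choose the basis so that $e^{-Ft}PG$ has the entries $t^je^{-\nu t}$, with $j$ below the multiplicity of $\nu$. Remove the exponentials and divide row $(\nu,j)$ by $T^j$. The first column of block $k$ then has entries $k^j$. The second, if present, has entries $\nu k^j-T^{-1}jk^{j-1}$.

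If both columns go to one eigenvalue, a column operation replaces the second by $-T^{-1}jk^{j-1}$, and we extract the factor $-T^{-1}$. If they go to $\nu\ne\nu'$, the two possible assignments have opposite signs. As $T\to\infty$ they combine to give the factor $\pm(\nu-\nu')$, with each eigenvalue receiving the column $(k^j)_j$. So $\pi$, multiplied by a power of $T$, tends to a product of nonzero differences and confluent Vandermonde determinants. Hence $\pi\ne0$. $\square$

**Proof of Theorem 3.** Let $T$ be large and satisfy (11).

*Step 1: discretization.* Fix $\Delta_0>4\tau$ such that $\nu\mapsto e^{\nu\Delta_0}$ is injective on the spectrum of $F$. Put
$$N=\lfloor T/\Delta_0\rfloor,\quad \Delta=T/N,\quad L=e^{F\Delta},\quad H=e^{F\Delta/2}G,\quad E=[H,\ FHe_1].$$
We take $u_0=0$ and divide time into steps of length $\Delta$. Each step contains at most one further transmission, at its midpoint plus $\sigma$ with $|\sigma|\le\Delta/4$. This respects the dwell time.

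Let $\varphi$ be the flow of $\mathcal F=(f,0)$. If the input jumps by $a_i$ in step $i$, then $z_i=z(i\Delta)$ satisfies
$$z_{i+1}=\Psi(z_i,a_i,\sigma_i)+w_i,\qquad \Psi(z,a,\sigma)=\varphi_{\Delta/2-\sigma}\big(\varphi_{\Delta/2+\sigma}(z)+Ga\big).$$
Here $|w_i|\le C\|w\|_\infty$, and $w_i$ is known at the end of the step. During the step, $|z(t)|\le C(|z_i|+|a_i|+\|w\|_\infty)$.

The pair $(e^{F\Delta_0},e^{F\Delta_0/2}G)$ is stabilizable by the Hautus test, and $\Delta\to\Delta_0$. So there are a gain $W$, a norm $|\cdot|_*$ and $\chi<1$, all independent of $T$, such that
$$|\Psi(z,W(z-\bar z),0)-\Psi(\bar z,0,0)|_*\le\chi|z-\bar z|_*\tag{12}$$
for $z,\bar z$ in a fixed ball around the origin.

*Step 2: the linear problem.* Let $\rho(0)=1$ and $\dot\rho=\lambda_{\iota(k)}\rho$ on $((k-1)T,kT)$ for all $k\ge1$. Then $1\le\rho\le e^{cT}$. Write $\|g\|_\rho=\max_i|g_i|/\rho(i\Delta)$. On any horizon of more than $KN$ and at most $T^4$ steps, we construct a linear map $g\mapsto(\xi,v)$ such that
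$$\xi_0=0,\qquad \xi_{i+1}=L\xi_i+Ev_i+g_i,\qquad \|(\xi,v)\|_\rho\le T^C\|g\|_\rho.\tag{13}$$
Only $v_N,v_{2N},\dots,v_{KN}$ will be nonzero, and $v_{kN}$ will use only the coordinates that define $G_k$.

We determine these $d$ scalars from the $d$ equations
$$\sum_iL^{-i}P(Ev_i+g_i)=0.\tag{14}$$
Use Jordan coordinates on $\operatorname{ran}P$, the $l$-th belonging to an eigenvalue with real part $\lambda_l$. The function $\rho(t)e^{-\lambda_lt}$ is nondecreasing up to $k(l)T$ and nonincreasing afterwards. Let $\rho_l^*$ be its maximum.

Divide equation $l$ by $\rho_l^*$ and take $v_{kN}/\rho(kT)$ as the unknowns. The coefficients are then at most $T^C$, and the terms in $g$ are at most $T^C\|g\|_\rho$. The determinant equals $\mathcal D(T)\exp(T\sum_lk(l)\lambda_l)$, up to a factor bounded away from zero. By (11) and Cramer's rule, (14) has a unique solution, which is real, and $\|v\|_\rho\le T^C\|g\|_\rho$.

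By (14),
$$P\xi_i=\sum_{j<i}L^{i-1-j}P(Ev_j+g_j)=-\sum_{j\ge i}L^{i-1-j}P(Ev_j+g_j).$$
For coordinate $l$, use the first sum if $i\le k(l)N$ and the second otherwise. The monotonicity of $\rho(t)e^{-\lambda_lt}$ gives the bound in (13). It also holds for $(I-P)\xi$, because $L^i(I-P)$ grows at most polynomially and $\rho$ is nondecreasing.

There is also a linear solution operator $\mathcal S$ for $\xi_{i+1}=L\xi_i+g_i$, with free initial value, whose norm in the maximum norm is at most $T^C$. It solves for $(I-P)\xi$ forwards and for $P\xi$ backwards, from zero end values. Fix a power $Q\ge T^3$ of $T$ that bounds the norms of both operators, and put $\Gamma=Q^6e^{cT}$.

*Step 3: one episode.* Let $M=\lceil T^2\rceil$, and choose an integer $J=O(T)$ with $\chi^J\le e^{-2cT}$. An episode has a level $\mu>0$ with $\Gamma\mu\le Q^{-2}$, and consists of steps numbered $-J\le i<MN$. We design it so that, for any fixed $C_1$ and all large $T$,
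$$|z_{-J}|_*\le C_1\Gamma\mu\ \text{ and all }|w_i|\le\mu\quad\Longrightarrow\quad|z_i|\le\Gamma\mu\ \text{ for }0\le i\le MN.\tag{15}$$

Put $\eta=Q^{-2}\Gamma\mu$. Call the steps $i=kN$ with $k\ge1$ *active*. On them we set
$$a=\eta e_1+v',\qquad \sigma=-v''/\eta,\qquad v=(v',v'')\in\mathbb R^m\times\mathbb R .$$
On the other steps we set $a=0$, $\sigma=0$ and $v=0$. Write $\Psi=Lz+Ev+R_i(z,v)$. With $y=\varphi_{\Delta/2+\sigma}(z)$, we have
$$\partial_\sigma\Psi=D\varphi_{\Delta/2-\sigma}(y+Ga)\,[\mathcal F(y)-\mathcal F(y+Ga)]=-FHa+O\big(|a|(|z|+|a|+|\sigma|)\big).$$
Also, $\partial_z\Psi-L$ and $\partial_a\Psi-H$ are $O(|z|+|a|+|\sigma|)$. Hence $R_i$ has Lipschitz constant $CQ^{-2}$ on the convex set
$$\Omega=\{|z|\le Q^2\eta,\ |v|\le Q^{-2}\eta\},$$
and $|R_i(0,0)|\le C\eta$. Extend $R_i$ by composing it with the projection onto $\Omega$.

On the horizon $-J\le i\le(M+K)N$, the map $z\mapsto\mathcal S(R(z,0))$ is a contraction. Its fixed point $\bar z$ satisfies $|\bar z_i|\le CQ\eta$, so it is an undisturbed solution of the true system with $v=0$.

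During the steps $i<0$, the controller tracks $\bar z$ by sending $a_i=W(z_i-\bar z_i)$ with $\sigma_i=0$. By (12) and the choice of $J$, $|z_0-\bar z_0|\le C\mu$. From then on it transmits only in active steps. Put $\tilde w_0=z_1-\bar z_1$ and $\tilde w_i=w_i$ for $i\ge1$, so that $|\tilde w_i|\le C\mu$.

At the start of step $kN$, for $k\le M$, we compute a plan $(z^k,v^k)$. It solves
$$z^k_0=\bar z_0,\qquad z^k_{i+1}=Lz^k_i+Ev^k_i+R_i(z^k_i,v^k_i)+\tilde w_i\mathbf 1_{i<kN}.$$
Plan $0$ is $(\bar z,0)$. Plan $k$ is plan $k-1$ plus a correction $(\xi,v)$. We require $(\xi,v)$ to be the image, under the map (13) with origin at step $(k-1)N$, of
$$g_i=\tilde w_i\mathbf 1_{i<kN}+R_i(z_i^{k-1}+\xi_i,v_i^{k-1}+v_i)-R_i(z_i^{k-1},v_i^{k-1}).$$
This is a fixed-point equation with contraction constant $C/Q$ in $\|\cdot\|_\rho$. Its solution has $\|(\xi,v)\|_\rho\le CQ\mu$, and it changes no input before step $kN$.

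All corrections together are at most $CMQe^{cT}\mu\le Q^{-2}\eta$ in size. So every plan stays in $\Omega$, where the extension of $R_i$ plays no role and $|\sigma|\le Q^{-2}$. The controller applies $v^k_{kN}$ in step $kN$ for $1\le k<M$. By induction, the true state equals $z^k_i$ for $1\le i\le kN$. This proves (15).

In the class tt no $v''$ is ever changed, so all instants are fixed. In the class st we have $p_1=m$, so plan $k$ leaves $v''_{kN}$ unchanged. Each instant is then known by the time of the preceding transmission. The episode thus belongs to the required class.

*Step 4: item (i).* Repeat episodes at the level $\mu=C\varepsilon$. By (12) and (15), $|z(t)|\le C\Gamma\mu\le CQ^{-2}\le\delta$. The rate is at most $(J+M)/(MT)\le1/T+C/T^2$. By Lemma 3, both (11) and $\Gamma\mu\le Q^{-2}$ can be met with $cT=\ln(1/\varepsilon)-O(\ln\ln(1/\varepsilon))$. Item (i) follows.

*Step 5: item (ii).* Number the steps globally and define
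$$\zeta_0=|z_0|/\Gamma,\qquad \zeta_{i+1}=\max\{2^{-1/(J+MN)}\zeta_i,\ |w_i|\}.$$
While $\zeta_i=0$ we have $z_i=0$, and nothing is sent. An episode starting at step $i$ has level $\mu=2\zeta_i$. As soon as $\zeta>\mu$, it is abandoned and a new one starts. While it runs, $\mu/4\le\zeta\le\mu$. By causality, (15) applies to it until it is abandoned.

We claim that $|z_i|_*\le C_1\Gamma\zeta_i$ for a suitable constant $C_1$. Assume this up to step $i$. In a tracking step, (12) gives $|z_{i+1}|_*\le\chi|z_i|_*+C\Gamma\zeta_{i+1}$. In any other step, (15) gives $|z_{i+1}|_*\le C\Gamma\zeta_{i+1}$. Here $C$ does not depend on $C_1$. Since $\chi2^{1/(J+MN)}\le(1+\chi)/2$, the induction closes for $C_1$ large. The smallness condition in (ii) keeps the states in the ball of (12) and ensures $\Gamma\mu\le Q^{-2}$. The claim and the definition of $\zeta$ give (3).

An abandoned episode at least doubles $\zeta$, and a completed one at most halves it. As $\zeta$ is bounded, the number of abandoned episodes exceeds the number of completed ones by at most a constant, which depends on the solution. A completed episode lasts at least $MT$, and an episode of duration $t$ contains at most $J+t/T$ transmissions. The rate is therefore at most
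$$\frac1T+\frac{2J}{MT}\le\frac1{T-C}.$$
Replacing $T$ by a point of $[T+C,T+C+1]$ that satisfies (11) completes the proof. $\square$
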